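\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MK}[1]{\mathrm{dist}_{\mathrm{MK},#1}}
\newcommand{\Hus}{\widetilde{W}_{\hbar}}
\newcommand{\tr}{\mathrm{trace}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{\textbf{\Large THE MAGNETIC LIOUVILLE AND VLASOV--POISSON EQUATIONS AS SEMI-CLASSICAL LIMITS: OPTIMAL RATES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semi-classical limit in a Lipschitz magnetic field is estimated in the Monge-Kantorovich distance. For the von Neumann equation, convergence is proved in every dimension, without confinement, for all data with finite second moments. The rate is governed by moments of the form $e^{c\sqrt{|\xi|}}$, and the threshold for $c$ is shown to be sharp. The estimate is then extended to the 3D Hartree equation with Coulomb interaction of either sign. For bounded, sufficiently decaying data with no regularity, the optimal rate $\sqrt{\hbar}$ is obtained on every finite time interval. Even without a magnetic field, the previous transport estimates were local in time and lost a factor $e^{C\sqrt{|\log\hbar|}}$.
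\end{abstract}

\section{Introduction}

We compare two descriptions of charged particles moving in a magnetic vector potential $A$ and an electric potential $V$. The classical one is
\begin{equation}\label{Vlasov}
\partial_t f+\Big\{\tfrac12|\xi+A(x)|^2+V(x)+g\star\rho_f,\,f\Big\}=0,\qquad f|_{t=0}=f^{\ini},
\end{equation}
where $f(t)$ is a probability measure in the variable $z=(x,\xi)\in\R^d\times\R^d$, $\rho_f$ is its $x$-marginal, and $\{H,f\}=\nabla_\xi H\cdot\nabla_xf-\nabla_xH\cdot\nabla_\xi f$. The quantum one is
\begin{equation}\label{Hartree}
\partial_tR+\frac{i}{\hbar}\Big[\tfrac12|\Pi|^2+V(y)+g\star\rho_R,\,R\Big]=0,\qquad R|_{t=0}=R^{\ini},\qquad \Pi\coloneqq-i\hbar\nabla_y+A(y),
\end{equation}
where $R(t)$ is a nonnegative operator of trace one on $\mathfrak H=L^2(\R^d)$ and $\rho_R(y)=R(y,y)$. When $g=0$ these are the Liouville and von Neumann equations. When $d=3$ and $g(x)=\kappa/|x|$, $\kappa\in\R$, they are the Vlasov--Poisson and Hartree equations.

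\medskip
For $A=0$ and Lipschitz forces, Golse and Paul \cite{GP} showed that the Husimi transform of $R(t)$ stays within $O(\sqrt\hbar)$ of $f(t)$ in the Monge-Kantorovich distance. Ben Porat \cite{BP} proved such an estimate for a non-constant magnetic field. He assumes that $g=0$, that $d\ge3$, that $A$ and $\nabla A$ are Lipschitz, that the potential contains a harmonic confinement, and that the energy is bounded on the support of $f^{\ini}$. He leaves the Coulomb singularity open.

For the Coulomb interaction and $A=0$, convergence along subsequences is due to Lions and Paul \cite{LP}. A transport estimate was found by Lafleche \cite{La} and sharpened by Iacobelli and Lafleche \cite{IL} to the rate $\sqrt\hbar\,e^{C\sqrt{|\log\hbar|}}$. Both need $\rho_R$ to be bounded uniformly in $\hbar$. That bound comes from the uniform propagation of high quantum moments, which is known for short times and is described in \cite{IL} as open for long times. For regular data there are trace norm estimates of order $\hbar$, due to Lafleche and Saffirio \cite{LS} for $A=0$ and to Chong and You \cite{CY} in the magnetic case. These include the exchange term, but require several derivatives of $f^{\ini}$ and, in \cite{CY}, of the magnetic field. We also mention the many-body derivation of the magnetic Vlasov equation in \cite{CS}, and the classical stability estimates of \cite{BGIJ} under exponential velocity moments.

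\medskip
This paper improves the theorem of \cite{BP} in two directions. For $g=0$ we remove the restrictions on the dimension, the confinement and the support, and we find the decay of $f^{\ini}$ which a given rate requires. For the Coulomb interaction we prove the rate $\sqrt\hbar$, with no loss and on any finite time interval, for data which may be discontinuous. No uniform bound on $\rho_R$ is assumed or proved.

\medskip
To describe the method, we recall the pseudo-distance of \cite{GP} in probabilistic notation. Let $\Sigma\coloneqq\{\psi\in H^1(\R^d):y\psi\in L^2\}$, and let $\mathcal D^2(\mathfrak H)$ be the set of density operators with $\tr(\sqrt R(|y|^2-\hbar^2\Delta)\sqrt R)<\infty$.

\begin{defn}
A \emph{coupling} of $f$ and $R\in\mathcal D^2(\mathfrak H)$ is a random pair $(z,\psi)$ such that $z=(x,\xi)$ has law $f$, $\psi\in\Sigma$, $\|\psi\|=1$ and $\E\pr\psi=R$. We set
\[
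c_\hbar(z,\psi)\coloneqq\|(y-x)\psi\|^2+\|(-i\hbar\nabla-\xi)\psi\|^2,\qquad E_\hbar(f,R)^2\coloneqq\inf\E\,c_\hbar(z,\psi),
\]
the infimum being taken over all couplings.
\end{defn}

An operator valued coupling $Q(z)$ in the sense of \cite{GP,BP} yields such a pair by writing $Q=\sum_k\pr{\sqrt Qe_k}$ in a fixed orthonormal basis, and conditioning on $z$ gives the converse. Our cost is twice that of \cite{BP}.

Following \cite{BP}, we measure velocities instead of momenta. We then estimate each trajectory separately, with a weight on the position variable as in \cite{Ia}, chosen here according to the speed of that trajectory. This settles the linear case. The Coulomb case needs three more ideas. First, for states satisfying the Pauli bound $R\le C\hbar^3$, the part of $\rho_R$ above a fixed level is controlled by the transport cost itself. Second, the work of the short range part of the interaction is a time derivative, so that the most singular term need not be estimated. Third, the classical force has a Lipschitz constant along each trajectory, with controlled moments. A Gronwall argument in a scale of $L^p$ spaces then avoids the logarithmic loss.

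\medskip
The results are stated in Section \ref{sec:main}. The evolution estimates are proved in Sections \ref{sec:lin} and \ref{sec:coul}, and are converted into Monge-Kantorovich estimates in Section \ref{sec:MK}. Section \ref{sec:opt} contains the lower bound. The existence theory behind the calculations is supplied in Section \ref{sec:cauchy}.

\section{Preliminaries and Main Results}\label{sec:main}

The following hypothesis is in force throughout.

\medskip
$(\mathbb H)$. The field $A$ is $K$-Lipschitz, the antisymmetric matrix $B_{jk}\coloneqq\partial_kA_j-\partial_jA_k$ is $K'$-Lipschitz in operator norm, and $\nabla V$ is $L$-Lipschitz.

\medskip
In particular $B$ is bounded, and a harmonic confinement is allowed but not required. With $F\coloneqq-\nabla g\star\rho_f$, the characteristics $X(t,z),v(t,z)$ of \eqref{Vlasov} solve
\begin{equation}\label{Newton}
\dot X=v,\qquad\dot v=B(X)v-\nabla V(X)+F(t,X),\qquad X(0)=x,\quad v(0)=\xi+A(x).
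\end{equation}
We put $\Phi_t(z)\coloneqq(X,v-A(X))$, and call $f$ a solution of \eqref{Vlasov} if $f(t)=\Phi_t\#f^{\ini}$. In the Coulomb case we also require $\rho_f$ to be bounded, locally uniformly in time. Then $F$ is bounded and log-Lipschitz, so $\Phi_t$ is well defined and preserves Lebesgue measure. For the data considered below, both \eqref{Vlasov} and \eqref{Hartree} have unique global solutions (Propositions \ref{prop:hartree}, \ref{prop:vp} and \ref{prop:stab}).

We write $\jb z=(1+|z|^2)^{1/2}$, and $[u]_p\coloneqq(\E|u|^p)^{1/p}$ for a random variable $u$. The Monge-Kantorovich distance $\MK p(f,\mu)$ is the minimum of $[z-z']_p$ over random pairs with marginal laws $f$ and $\mu$. Coherent states, Toeplitz operators and Husimi transforms are given by
\begin{gather*}
|z,\hbar\rangle(y)\coloneqq(\pi\hbar)^{-d/4}e^{-|y-x|^2/2\hbar}e^{i\xi\cdot y/\hbar},\\
T_\hbar[\mu]\coloneqq\int\pr{z,\hbar}\,\mu(dz),\qquad\Hus[R](z)\coloneqq(2\pi\hbar)^{-d}\langle z,\hbar|R|z,\hbar\rangle .
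\end{gather*}
The resolution of the identity gives $T_\hbar[\mu]\le(2\pi\hbar)^d\|\mu\|_\infty$. The two marginals of $\Hus[\pr\psi]$ are the position and momentum densities of $\psi$ convolved with a Gaussian of covariance $\frac\hbar2I$. Hence, as in \cite{GP},
\begin{equation}\label{husimi}
c_\hbar(z,|z',\hbar\rangle)=|z-z'|^2+d\hbar,\qquad\MK2(f,\Hus[R])^2\le E_\hbar(f,R)^2+d\hbar .
\end{equation}
We always take $0<\hbar\le1$ and $t\in[0,\tau]$, where $\tau>0$ is arbitrary. Constants $C$ may depend on $d,A,V,\kappa,\tau$ and on the parameters $M,\gamma,p$ below, but never on $\hbar$.

\begin{thm}\label{thm:lin}
Let $g=0$ and $d\ge1$. Let $f^{\ini},\mu^{\ini}$ be probability measures with finite second moments, let $R^{\ini}=T_\hbar[\mu^{\ini}]$, and set
\[
\lambda_t(z)\coloneqq\Big(1+L+K'\max_{0\le s\le t}|v(s,z)|\Big)^{1/2}\le C\jb z^{1/2}.
\]
For every probability measure $\pi$ with marginals $f^{\ini}$ and $\mu^{\ini}$,
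\begin{equation}\label{lin1}
\MK2(f(t),\Hus[R(t)])^2\le(1+K)^4\int\lambda_t(z)^2e^{2t\lambda_t(z)}\big(|z-z'|^2+d\hbar\big)\,\pi(dzdz')+d\hbar .
\end{equation}
If $\mu^{\ini}=f^{\ini}$, then moreover
\begin{equation}\label{lin2}
\MK2(f(t),\Hus[R(t)])^2\le C\int\jb z^2\min\big(1,\hbar e^{2t\lambda_t(z)}\big)f^{\ini}(dz)\underset{\hbar\to0}{\longrightarrow}0 .
\end{equation}
\end{thm}

Under the assumptions of \cite{BP}, where the energy is at most $\rho_0^2$, one has $|v|\le\sqrt2\rho_0$. Then \eqref{lin1} gives an estimate of the form obtained there, with a growth exponent of order $(1+L+K'\rho_0)^{1/2}$ in place of $1+L^2+(1+K'^2)\rho_0$.

Suppose now that $A$ and $V$ are bounded, so that $\lambda_t(z)\le\sqrt{K'|\xi|}+C$, and that $f^{\ini}$ has bounded support in $x$. For $0<\theta\le1$, \eqref{lin2} shows that the squared distance is $O(\hbar^\theta)$ provided
\begin{equation}\label{moment}
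\int e^{c\sqrt{|\xi|}}f^{\ini}(dz)<\infty
\end{equation}
for some $c>2\theta t\sqrt{K'}$. This threshold is sharp.

\begin{thm}\label{thm:opt}
Let $g=0$ and $d=2$. There are smooth bounded $A,V$ satisfying $(\mathbb H)$ with $K'=1$ such that the following holds for each $t>0$, with $R^{\ini}=T_\hbar[f^{\ini}]$.

1. If $0<\theta\le1$ and $0<c<2\theta t$, there is a smooth probability density $f^{\ini}$, with bounded support in $x$, which satisfies \eqref{moment} and
\begin{equation}\label{fail}
\limsup_{\hbar\to0}\hbar^{-\theta}\MK2(f(t),\Hus[R(t)])^2=\infty .
\end{equation}

2. There is a smooth probability density $f^{\ini}$ with finite moments of all orders for which \eqref{fail} holds for every $\theta>0$.
\end{thm}

We turn to the Coulomb interaction. Fix $M\ge1$ and $\frac12<\gamma\le1$, and let $\mathcal F$ be the set of probability densities on $\R^6$ bounded by $Me^{-|z|^\gamma}$. Any Gaussian, and any bounded density with compact support, belongs to $\mathcal F$ for $M$ large. The next theorem is our main result.

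\begin{thm}\label{thm:coul}
Let $d=3$, $g=\kappa/|x|$ with $\kappa\in\R$, and $p>2$. Let $f^{\ini},\mu^{\ini}\in\mathcal F$ and $R^{\ini}=T_\hbar[\mu^{\ini}]$. Then for all $t\in[0,\tau]$
\[
\MK2(f(t),\Hus[R(t)])\le C\Big(\MK p(f^{\ini},\mu^{\ini})+\sqrt\hbar\Big).
\]
\end{thm}

\begin{rem}
The rate $\sqrt\hbar$ is optimal uniformly over $\mathcal F$ (for $M$ large), already at $t=0$. Let $\hbar^{-1/2}$ be an even integer and let $f^{\ini}=\mu^{\ini}$ be uniform on $\{z\in[0,1]^6:\lfloor x_1/\sqrt\hbar\rfloor\text{ is even}\}$. Then $\Hus[R^{\ini}]$ is the convolution of $f^{\ini}$ with a Gaussian of covariance $\hbar I$. It puts a fixed positive mass at distance at least $\sqrt\hbar/3$ from the support of $f^{\ini}$.
\end{rem}

The last theorem treats quantum data which need not be Toeplitz operators and which have no moments beyond the second.

\begin{thm}\label{thm:gen}
Let $d=3$ and $g=\kappa/|x|$. Let $f^{\ini}\le M\mathbf 1_{|z|\le M}$ be a probability density and let $R^{\ini}\in\mathcal D^2(\mathfrak H)$ satisfy $R^{\ini}\le M\hbar^3$. If $\delta\coloneqq E_\hbar(f^{\ini},R^{\ini})\le1$, then for all $t\in[0,\tau]$
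\[
E_\hbar(f(t),R(t))\le C\delta\,e^{C\sqrt{|\log\delta|}} .
\]
If $\nabla_xF$ is bounded on $[0,\tau]\times\R^3$, the right hand side can be replaced by $C\delta$, with $C$ depending also on that bound.
\end{thm}

\begin{rem}
When $B$ is constant, for instance zero, the proof of Theorem \ref{thm:coul} only uses the polynomial bound $f^{\ini},\mu^{\ini}\le M\jb z^{-19}$. We do not know whether $p=2$ is admissible in that theorem. The exchange term and singular external potentials are not treated here.
\end{rem}

Besides the Hardy, Morrey, Gagliardo--Nirenberg, Hardy--Littlewood--Sobolev (HLS), Calder\'on--Zygmund and maximal inequalities, we use two facts whose constants do not depend on $A$. The first is the diamagnetic bound on the heat kernel \cite{Si},
\begin{equation}\label{dia}
|e^{-s|\Pi|^2}(y,y')|\le e^{s\hbar^2\Delta}(y,y'),\qquad s>0 .
\end{equation}
The second is the magnetic Lieb--Thirring inequality \cite[Chapter 4]{LiS}: for $d=3$ and a trace class operator $S\ge0$,
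\begin{equation}\label{LT}
\int\rho_S^{5/3}\le C\big(\hbar^{-3}\|S\|\big)^{2/3}\,\tr\big(\sqrt S|\Pi|^2\sqrt S\big).
\end{equation}

\section{Lipschitz Magnetic Field}\label{sec:lin}

\subsection{Evolution of the Quantum Moments}

The two statements below are proved in Section \ref{sec:cauchy}.

\begin{lem}\label{lem:ehr}
Let $\phi\in C([0,\tau];W^{1,\infty})$ be real and let $W=V+\phi$. For $\psi^{\ini}\in\Sigma$ the equation $i\hbar\partial_t\psi=(\frac12|\Pi|^2+W)\psi$ has a unique solution $\psi(t)=U_\phi(t)\psi^{\ini}$ in $C([0,\tau];\Sigma)$, and $U_\phi(t)$ is unitary on $\mathfrak H$. With $n=|\psi|^2$ and $j=\Re(\overline\psi\,\Pi\psi)$,
\begin{equation}\label{ehr}
\frac d{dt}\int\theta n=\int\nabla\theta\cdot j,\qquad\frac d{dt}\int j=\int(Bj-n\nabla W),\qquad\frac12\frac d{dt}\|\Pi\psi\|^2=-\int\nabla W\cdot j
\end{equation}
for every locally Lipschitz function $\theta$ with $|\nabla\theta|\le C\jb y$.
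\end{lem}

By Gronwall's lemma, $N(\psi)\coloneqq\|\jb y\psi\|^2+\|\Pi\psi\|^2$ therefore satisfies
\begin{equation}\label{crude}
N(\psi(t))\le e^{C(1+\|\nabla\phi\|_\infty)t}N(\psi^{\ini}).
\end{equation}

\begin{prop}\label{prop:hartree}
Let $d=3$, $g=\kappa/|x|$ and $R^{\ini}\in\mathcal D^2(\mathfrak H)$. Equation \eqref{Hartree} has a unique solution of the form $R(t)=U_\phi(t)R^{\ini}U_\phi(t)^*$ with $\phi=g\star\rho_R\in C([0,\tau];W^{1,\infty})$. Its second moments are bounded on $[0,\tau]$ in terms of those of $R^{\ini}$ and of $\hbar^{-3}\|R^{\ini}\|$, uniformly in $\hbar$.
\end{prop}

In particular, if $(z,\psi^{\ini})$ couples $f^{\ini}$ and $R^{\ini}$, then $(\Phi_t(z),U_\phi(t)\psi^{\ini})$ couples $f(t)$ and $R(t)$.

\subsection{The Gronwall Estimate Along One Trajectory}

Let $(X,v)$ solve \eqref{Newton}, and let $\psi$ be a normalized solution as in Lemma \ref{lem:ehr}. Set
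\[
a\coloneqq\|(y-X)\psi\|,\qquad b\coloneqq\|(\Pi-v)\psi\| .
\]
Both are positive, since $2ab\ge d\hbar$. The quantity $a^2+b^2$ is the magnetic cost introduced in \cite{BP}. As $\|(A(y)-A(X))\psi\|\le Ka$,
\begin{equation}\label{equiv}
(1+K)^{-2}c_\hbar(\Phi_t(z),\psi)\le a^2+b^2\le(1+K)^2c_\hbar(\Phi_t(z),\psi).
\end{equation}
The variation of the classical force between $X$ and $y$ is denoted by
\[
\mathcal R(y)\coloneqq(B(y)-B(X))v-\nabla V(y)+\nabla V(X)+F(y)-F(X).
\]

\begin{lem}\label{lem:key}
One has $\dot a\le b$ and
\begin{equation}\label{key}
\frac12\frac d{dt}b^2=\int(\mathcal R-\nabla\phi-F)\cdot(j-nv)\,dy .
\end{equation}
In particular $\dot b\le\|(\mathcal R-\nabla\phi-F)\psi\|$.
\end{lem}

\begin{proof}
Since $j-nv=\Re(\overline\psi(\Pi-v)\psi)$, we have $|\int u\cdot(j-nv)|\le\|u\psi\|\,b$ for every real vector field $u$. The first identity in \eqref{ehr} gives $a\dot a=\int(y-X)\cdot(j-nv)\le ab$. Next, $b^2=\|\Pi\psi\|^2-2v\cdot\int j+|v|^2$, so
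\[
\frac12\frac d{dt}b^2=-\int(\nabla W+\dot v)\cdot(j-nv)-\int v\cdot Bj .
\]
By antisymmetry, $-v\cdot Bj=Bv\cdot(j-nv)$. Inserting \eqref{Newton} gives \eqref{key}.
\end{proof}

\begin{prop}\label{prop:traj}
If $g=0$ and $\phi=0$, then with $\lambda=\lambda_t(z)$,
\[
\lambda^2a(t)^2+b(t)^2\le e^{2\lambda t}\big(\lambda^2a(0)^2+b(0)^2\big).
\]
\end{prop}

\begin{proof}
On $[0,t]$ we have $|\mathcal R(y)|\le\lambda^2|y-X|$, hence $\dot b\le\lambda^2a$. The derivative of $\lambda^2a^2+b^2$ is thus at most $4\lambda^2ab\le2\lambda(\lambda^2a^2+b^2)$.
\end{proof}

\section{Estimate for $E_\hbar(f(t),R(t))$ with Coulomb Interaction}\label{sec:coul}

In this section $d=3$ and $g=\kappa/|x|$. We prove Theorem \ref{thm:gen} and the following intermediate result.

\begin{thm}\label{thm:pseudo}
If $f^{\ini}\in\mathcal F$ and $R^{\ini}=T_\hbar[f^{\ini}]$, then $E_\hbar(f(t),R(t))\le C\sqrt\hbar$ on $[0,\tau]$.
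\end{thm}

All that we need about the classical solution is contained in the next statement, which is proved in Section \ref{sec:cauchy}.

\begin{prop}\label{prop:vp}
For $f^{\ini}\in\mathcal F$, equation \eqref{Vlasov} has a solution on $[0,\tau]$ such that
\[
\|\rho_f(t)\|_\infty+\|F(t)\|_\infty\le C,\qquad|X(t,z)|+|v(t,z)|\le C\jb z .
\]
\end{prop}

From now on $z$ is random with law $f^{\ini}$, and $X=X(t,z)$, $v=v(t,z)$. The Hardy--Littlewood maximal operator is denoted by $\mathcal M$.

\subsection{The Excess Density is Controlled by the Cost}

We call a random unit vector $\psi\in\Sigma$ \emph{admissible} if
\begin{equation}\label{adm}
R_k\coloneqq\E\big(\mathbf 1_{k-1\le|z|<k}\pr\psi\big)\le Ck^{-5}\hbar^3\qquad\text{for all integers }k\ge1 .
\end{equation}
The vector $|z,\hbar\rangle$ is admissible for $f^{\ini}\in\mathcal F$, by the bound on Toeplitz operators. Under the assumptions of Theorem \ref{thm:gen} every coupling is admissible, because $R_k\le R^{\ini}$ and $R_k=0$ for $k>M+1$. Admissibility is preserved by any deterministic unitary operator, and in particular by $U_\phi(t)$.

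\begin{lem}\label{lem:pauli}
There is a constant $M_0$ such that for admissible $\psi$, with $\rho=\E|\psi|^2$ and $b=\|(\Pi-v)\psi\|$,
\[
\int(\rho-M_0)_+^q\le C\,\E b^2\qquad\text{for }1\le q\le\tfrac53 .
\]
\end{lem}

\begin{proof}
Choose $C_1\ge1$ so that $|v|\le\Lambda_k/2$ when $|z|<k$, where $\Lambda_k=C_1k$. Let $P_k$ be the spectral projection of $|\Pi|^2$ on $(\Lambda_k^2,\infty)$. On the event $k-1\le|z|<k$ put $u=P_k\psi$. Then $\rho\le2\E|\psi-u|^2+2\E|u|^2$.

\textbf{Step 1. Low velocities.} By \eqref{adm},
\[
(1-P_k)R_k(1-P_k)\le Ck^{-5}\hbar^3\big(e^{-|\Pi|^2/\Lambda_k^2}\big)^2 .
\]
By \eqref{dia}, the density of the operator on the right is at most $Ck^{-5}\Lambda_k^3$. Summing over $k$ gives $2\E|\psi-u|^2\le M_0$ for a constant $M_0$.

\textbf{Step 2. High velocities.} The components of $\Pi$ are symmetric and $P_k$ commutes with $|\Pi|^2$. Therefore
\[
\|\Pi u\|^2-|v|^2\|u\|^2=\langle(\Pi+v)u,(\Pi-v)\psi\rangle\le\big(\|\Pi u\|+|v|\|u\|\big)b,
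\]
that is, $\|\Pi u\|-|v|\|u\|\le b$. Since $\Lambda_k\|u\|\le\|\Pi u\|$, we get $\|u\|\le\|\Pi u\|\le2b$. The operator $S=\E\pr u=\sum_kP_kR_kP_k$ satisfies $S\le C\hbar^3$, and its trace and kinetic energy are at most $4\E b^2$. By \eqref{LT}, $\int(\rho_S+\rho_S^{5/3})\le C\E b^2$. Finally, $(\rho-M_0)_+\le2\rho_S$ by Step 1.
\end{proof}

\subsection{Estimates on the Force Field}

The next lemma extends Loeper's inequality \cite{Lo}. It bounds an $L^p$ norm of the field using only \emph{second} moments of each measure $\nu$, and these are the only moments that Lemma \ref{lem:key} controls. The pointwise inequality in the proof is an asymmetric Lusin--Lipschitz inequality of the kind introduced in \cite{BCD}.

\begin{lem}\label{lem:loeper}
Let $\nu\ge0$ be a random measure on $\R^3$ of mass $m\le1$. Suppose that $\E\nu$ and the law of $X$ have densities bounded by $C$, and put $\alpha^2=\int|y-X|^2\nu(dy)$. Then, uniformly in $2\le p\le4$,
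\[
\|\nabla g\star\E(\nu-m\delta_X)\|_p\le C[\alpha]_p .
\]
\end{lem}

\begin{proof}
Let $u\in C_0^\infty(\R^3;\R^3)$ with $\|u\|_{p'}\le1$. Put $\varphi=g\star\operatorname{div}u$ and $h=\mathcal M|\nabla\varphi|$. Since $\frac43\le p'\le2$, the Calder\'on--Zygmund and maximal inequalities give $\|h\|_{p'}\le C$.

Let $\mathcal B$ be the closed ball of center $x$ and radius $r=|x-y|$, and let $\varphi_{\mathcal B}$ be the mean of $\varphi$ on it. For $w\in\mathcal B$ and any $s>0$, splitting the integral at $|w'-w|=s$ yields
\[
|\varphi(w)-\varphi_{\mathcal B}|\le C\int_{\mathcal B}\frac{|\nabla\varphi(w')|}{|w'-w|^2}dw'\le C\big(s\,h(w)+s^{-2}r^3h(x)\big).
\]
We optimize in $s$ and take $w=x$ and $w=y$. This gives
\[
|\varphi(y)-\varphi(x)|\le C|x-y|\big(h(x)+h(x)^{1/3}h(y)^{2/3}\big).
\]
Put $H=(\int h^{p'}d\nu)^{1/p'}$. As $p'\ge\frac43$ and $m\le1$, we have $(\int h^{4/3}d\nu)^{1/2}\le H^{2/3}$. The Cauchy--Schwarz inequality then gives
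\[
\int|\varphi(y)-\varphi(X)|\,\nu(dy)\le C\alpha\big(h(X)+h(X)^{1/3}H^{2/3}\big)\le C\alpha\,(h(X)+H).
\]
The density bounds imply $[h(X)]_{p'}+[H]_{p'}\le C$. The claim follows from H\"older's inequality and duality.
\end{proof}

Given $0<\ell\le1$, we split the interaction and fix a threshold:
\[
g_>(x)\coloneqq\frac{\kappa}{\max(|x|,\ell)},\qquad g_<\coloneqq g-g_>,\qquad\Theta\coloneqq\ell^{9/10}.
\]
Then
\[
\|\nabla g_<\|_1\le C\ell,\qquad\|g_<\|_s\le C\ell^{3/s-1}\ \ (1\le s\le\tfrac53),\qquad\|\nabla g_>\|_s\le C\ell^{3/s-2}\ \ (s\ge\tfrac53).
\]
To a random vector $\psi$ we attach $a$, $b$, $\rho=\E|\psi|^2$ and $D\coloneqq\E(a^2+b^2)$. The same quantities for a second vector $\widetilde\psi$ carry a tilde.

\begin{lem}\label{lem:field}
Fix a time, and let $\psi,\widetilde\psi$ be admissible with $D,\widetilde D\le\Theta$.

1. One has $\|g_<\star\rho\|_{L^2(\rho)}\le C\ell^{8/5}$ and $\|\nabla g_<\star\rho\|_{L^{3/2}(\rho)}\le C(\ell+D)$.

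2. If also $\E\|\psi-\widetilde\psi\|^2\le C\Theta$, then $G\coloneqq\nabla g_>\star\rho-\nabla g\star\rho_f$ satisfies
\[
\|G\|_{L^p(\rho)}+\|G\|_{L^p(\widetilde\rho)}\le C\big([\widetilde a]_p+\sqrt\ell\big),\qquad\text{uniformly in }2\le p\le\tfrac94 .
\]
\end{lem}

\begin{proof}
Write $\rho=\rho^\flat+\rho^\sharp$ with $\rho^\flat=\min(\rho,M_0)$. By Lemma \ref{lem:pauli}, $\|\rho^\sharp\|_q\le CD^{1/q}$ for $1\le q\le\frac53$. H\"older's inequality therefore gives, for any function $u$ and any $p\ge1$,
\begin{equation}\label{holder}
\|u\|_{L^p(\rho)}\le C\|u\|_p+C\min\big(D^{\frac3{5p}}\|u\|_{5p/2},\,D^{\frac1p}\|u\|_\infty\big).
\end{equation}
The same holds for $\widetilde\rho$ and $\widetilde D$.

\textbf{Step 1. The short range part.} We have $\|g_<\star\rho^\flat\|_\infty\le C\ell^2$. By \eqref{holder} and Young's inequality,
\[
\|g_<\star\rho^\sharp\|_{L^2(\rho)}\le C\big(\|g_<\|_{10/9}+D^{3/10}\|g_<\|_{5/3}\big)\|\rho^\sharp\|_{5/3}\le C\big(\ell^{17/10}+\ell^{4/5}\Theta^{9/10}\big)\le C\ell^{8/5}.
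\]
Likewise $\|\nabla g_<\star\rho^\flat\|_\infty\le C\ell$. By \eqref{holder}, Young's inequality and HLS from $L^{5/3}$ to $L^{15/4}$,
\[
\|\nabla g_<\star\rho^\sharp\|_{L^{3/2}(\rho)}\le C\ell\|\rho^\sharp\|_{3/2}+CD^{2/5}\|\rho^\sharp\|_{5/3}\le C(\ell+D).
\]
This proves the first statement. For the second, decompose
\[
G=G^\flat+G^\sharp-\nabla g_<\star\rho^\flat,\qquad G^\flat=\nabla g\star(\rho^\flat-\rho_f),\qquad G^\sharp=\nabla g_>\star\rho^\sharp .
\]
The last term of $G$ has already been bounded by $C\ell$.

\textbf{Step 2. Estimating $G^\flat$.} Let $\nu$ be the random measure with density
\[
\min\big(|\psi|^2,2|\widetilde\psi|^2\big)\frac{\rho^\flat}{\rho},
\]
where $\rho^\flat/\rho=1$ if $\rho=0$, and let $m$ be its mass. Then $m\le1$, $\E\nu\le\rho^\flat$ and $\int|y-X|^2d\nu\le2\widetilde a^2$. Since $|\psi|^2\le2|\widetilde\psi|^2+2|\psi-\widetilde\psi|^2$,
\[
\E(1-m)=\|\rho^\sharp\|_1+\|\rho^\flat-\E\nu\|_1\le CD+2\E\|\psi-\widetilde\psi\|^2\le C\Theta .
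\]
Hence $\rho^\flat-\rho_f=\E(\nu-m\delta_X)+\varrho$, where $\varrho=\rho^\flat-\E\nu-\E((1-m)\delta_X)$ satisfies $\|\varrho\|_\infty\le C$ and $\|\varrho\|_1\le C\Theta$. Let $\frac1q=\frac1p+\frac13\in[\frac79,\frac56]$. Lemma \ref{lem:loeper} and HLS give
\[
\|G^\flat\|_p\le C([\widetilde a]_p+\|\varrho\|_q)\le C([\widetilde a]_p+\Theta^{7/9}),\qquad\Theta^{7/9}=\ell^{7/10}.
\]
In particular $\|G^\flat\|_2\le C\Theta^{1/2}$. Also $\|\nabla G^\flat\|_6\le C\|\rho^\flat-\rho_f\|_6\le C$, so that
\[
\|G^\flat\|_\infty\le C\|G^\flat\|_2^{1/4}\|\nabla G^\flat\|_6^{3/4}\le C\Theta^{1/8}.
\]
As $\Theta^{1/8+1/p}\le\ell^{41/80}\le\sqrt\ell$, inequality \eqref{holder} gives the required bound on $G^\flat$.

\textbf{Step 3. Estimating $G^\sharp$.} By HLS, $\|G^\sharp\|_p\le C\|\rho^\sharp\|_q\le C\Theta^{7/9}$. By Young's inequality with $\frac1s=\frac25+\frac2{5p}$,
\[
\Theta^{\frac3{5p}}\|G^\sharp\|_{5p/2}\le C\Theta^{\frac3{5p}+\frac35}\ell^{\frac6{5p}-\frac45}=C\ell^{\frac{87}{50p}-\frac{13}{50}}\le C\sqrt\ell ,
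\]
because $p\le\frac94$. Another application of \eqref{holder} finishes the proof.
\end{proof}

\subsection{A Gronwall Lemma with Loss of Integrability}

The force $F$ need not be Lipschitz. As in \cite{CC}, we use instead a Lipschitz bound whose constant depends on only one of the two points.

\begin{lem}\label{lem:gamma}
There is a random function $\Gamma(t)\ge0$ such that $|\mathcal R(y)|\le\Gamma|y-X|$ for all $y$, and $[\Gamma(t)]_q\le Cq^{1/\gamma}$ for all $q\ge1$.
\end{lem}

\begin{proof}
Morrey's inequality on the ball of center $x$ and radius $|x-y|$ gives $|F(y)-F(x)|\le Ch(x)|y-x|$, where $h=(\mathcal M|\nabla F|^4)^{1/4}$. For $q\ge8$, the operator $\mathcal M$ is bounded on $L^{q/4}$ uniformly in $q$, and the Calder\'on--Zygmund constant in $L^q$ is $O(q)$ \cite{St}. Thus $[h(X)]_q\le C\|h\|_q\le Cq\|\rho_f\|_q\le Cq$. Moreover $[v]_q\le C[\jb z]_q\le Cq^{1/\gamma}$. We take $\Gamma=L+K'|v|+Ch(X)$. The range $q<8$ follows by monotonicity.
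\end{proof}

The next lemma is an iteration of Ovsyannikov type. It converges because the differential inequality is of second order and $1/\gamma<2$.

\begin{lem}\label{lem:gronwall}
Let $2<p_0\le4$, $\delta\ge0$ and $\tau'\le\tau$. Let $a,b,r\ge0$ be random functions on $[0,\tau']$, with $a,b$ absolutely continuous and $\sup_t[a(t)]_{p_0}<\infty$. Suppose that
\[
\dot a\le b,\qquad\dot b\le\Gamma a+r,\qquad[a(0)+b(0)]_{p_0}\le C\delta,\qquad[r]_p\le C([a]_p+\delta)\quad(2\le p\le p_0).
\]
Then $[a]_2+[b]_2+[\Gamma a]_2\le C\delta$ on $[0,\tau']$, with $C$ independent of $\tau'$ and of $\sup_t[a(t)]_{p_0}$.
\end{lem}

\begin{proof}
For $2\le p<q\le p_0$, H\"older's inequality gives $[\Gamma a]_p\le C(q-p)^{-1/\gamma}[a]_q$. Integrating twice in time,
\[
[a(t)]_p\le C\delta+C(q-p)^{-1/\gamma}\int_0^t(t-s)[a(s)]_q\,ds .
\]
Fix $1<\sigma<2\gamma$. Let $q_0=1+p_0/2$ and $q_k=q_{k-1}+ck^{-\sigma}$, with $c>0$ so small that $q_k\le p_0$ for all $k$. After $n$ iterations,
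\[
[a(t)]_{q_0}\le C\delta\sum_{k<n}\beta_k+\beta_n\sup_s[a(s)]_{p_0},\qquad\beta_k=\frac{C^k(k!)^{\sigma/\gamma}\tau^{2k}}{(2k)!}.
\]
Since $\sigma/\gamma<2$, the series $\sum\beta_k$ converges. Letting $n\to\infty$ gives $[a]_{q_0}\le C\delta$. As $q_0>2$, it follows that $[\Gamma a]_2\le C\delta$, and then that $[b]_2\le C\delta$.
\end{proof}

A first consequence is a stability estimate for \eqref{Vlasov}, which also gives uniqueness.

\begin{prop}\label{prop:stab}
Let $f$ and $\mu$ be solutions of \eqref{Vlasov} with data in $\mathcal F$ and with spatial densities bounded by $C$. For every $p>2$,
\[
\MK2(f(t),\mu(t))\le C\,\MK p(f^{\ini},\mu^{\ini}).
\]
\end{prop}

\begin{proof}
We may assume $p\le4$. Let $(z,z')$ be optimal for $\MK p(f^{\ini},\mu^{\ini})$, and mark with a prime the characteristics and the force of $\mu$. Then
\[
\frac d{dt}(v'-v)=B(X')(v'-v)+\mathcal R(X')+(F'-F)(X').
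\]
The first term is orthogonal to $v'-v$. Thus $a=|X'-X|$, $b=|v'-v|$ and $r=|F'-F|(X')$ satisfy the differential inequalities of Lemma \ref{lem:gronwall}. Lemma \ref{lem:loeper} with $\nu=\delta_{X'}$ gives $[r]_q\le C\|F'-F\|_q\le C[a]_q$ for $2\le q\le4$. We conclude by Lemma \ref{lem:gronwall} with $p_0=p$, since $A$ is Lipschitz.
\end{proof}

\subsection{The Bootstrap Argument}

Let $(z,\psi^{\ini})$ be an admissible coupling of the initial data. Let $\psi(t)=U_\phi(t)\psi^{\ini}$ with $\phi=g\star\rho$, where $\rho=\rho_R$. By \eqref{crude} and dominated convergence, $D$ is continuous in time.

\begin{lem}\label{lem:avg}
If $D\le\Theta$ on $[0,t]$, then
\[
\E b(t)^2\le\E b(0)^2+C\ell+C\int_0^t\Big([b]_2\big(\big[\|\mathcal R\psi\|\big]_2+\|G\|_{L^2(\rho)}\big)+D\Big)ds .
\]
\end{lem}

\begin{proof}
We average \eqref{key}, noting that $\nabla\phi+F=G+\nabla g_<\star\rho$. The terms containing $\mathcal R$ and $G$ are bounded by the Cauchy--Schwarz inequality. The remaining contribution to $\frac d{dt}\E b^2$ is
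\begin{equation}\label{short}
-2\int(\nabla g_<\star\rho)\cdot\E j+2\,\E\int v\cdot(\nabla g_<\star\rho)|\psi|^2 .
\end{equation}
By Lemma \ref{lem:field}, the second term is at most $2[v]_3\|\nabla g_<\star\rho\|_{L^{3/2}(\rho)}\le C(\ell+D)$.

For the first term, put $I=\int\rho\,(g_<\star\rho)$. By Hardy's inequality, $g_<\star\rho\in C([0,\tau];W^{1,\infty})$. Since $g_<$ is even,
\[
I(t)-I(s)=\int\big(\rho(t)-\rho(s)\big)\,g_<\star\big(\rho(t)+\rho(s)\big).
\]
The first identity in \eqref{ehr} then shows that the first term of \eqref{short} equals $-\dot I$. Finally, $|I|\le\|g_<\star\rho\|_{L^2(\rho)}\le C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Propositions \ref{prop:hartree} and \ref{prop:vp} give $E_\hbar(f(t),R(t))\le C$, so we may assume that $\delta$ is small. Take $\ell=\delta^2$ and a coupling of cost at most $2\ell$. By \eqref{equiv}, $D(0)\le C\ell<\Theta$.

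Let $\lambda^2=|\log\ell|$, or $\lambda=1$ if $\nabla_xF$ is bounded. Here $|v|\le C$ and $F$ is log-Lipschitz. Distinguishing $|y-X|\ge\ell$ from $|y-X|<\ell$, we find
\[
|\mathcal R(y)|\le C\big(\lambda^2|y-X|+\sqrt\ell\big).
\]
As long as $D\le\Theta$, Lemma \ref{lem:field} with $\widetilde\psi=\psi$ gives $\|G\|_{L^2(\rho)}\le C([a]_2+\sqrt\ell)$. By Lemma \ref{lem:avg} and $\dot a\le b$, the quantity $Y=\lambda^2\E a^2+\E b^2+\ell$ then satisfies
\[
Y(t)\le C\lambda^2\ell+C\lambda\int_0^tY(s)\,ds .
\]
Hence $D\le C\lambda^2\ell e^{C\lambda}$, which is less than $\Theta/2$ for small $\ell$. By continuity the bound holds on all of $[0,\tau]$, and \eqref{equiv} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
\textbf{Step 0. An auxiliary evolution.} As before, we may assume that $\hbar$ is small. Take $\ell=\hbar$ and $\psi^{\ini}=|z,\hbar\rangle$, so that $a(0)+b(0)\le C\sqrt\hbar$ for every $z$. The cancellation in Lemma \ref{lem:avg} holds only on average, whereas Lemma \ref{lem:gronwall} needs an inequality for each $z$. We therefore introduce
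\[
\widetilde\psi(t)\coloneqq U_{g_>\star\rho}(t)\psi^{\ini},
\]
where $\rho$ is still the density of the true solution. This vector is admissible. Let $[0,\tau']$ be the largest subinterval of $[0,\tau]$ on which $D,\widetilde D\le\Theta=\hbar^{9/10}$. On this interval, Duhamel's formula and the first part of Lemma \ref{lem:field} give
\begin{equation}\label{duhamel}
\big[\|\psi(t)-\widetilde\psi(t)\|\big]_2\le\frac1\hbar\int_0^t\|g_<\star\rho\|_{L^2(\rho)}\,ds\le C\hbar^{3/5}.
\end{equation}
Hence the second part of Lemma \ref{lem:field} applies as well.

\textbf{Step 1. Estimating $\widetilde D$.} By Lemmas \ref{lem:key} and \ref{lem:gamma},
\[
\frac d{dt}\widetilde a\le\widetilde b,\qquad\frac d{dt}\widetilde b\le\Gamma\widetilde a+r,\qquad r\coloneqq\|G\widetilde\psi\| .
\]
For $2\le p\le\frac94$, Jensen's inequality and Lemma \ref{lem:field} give
\[
[r]_p\le\|G\|_{L^p(\widetilde\rho)}\le C\big([\widetilde a]_p+\sqrt\hbar\big).
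\]
Moreover $\sup_t[\widetilde a]_{9/4}<\infty$ by \eqref{crude}. Lemma \ref{lem:gronwall}, followed by Lemma \ref{lem:field} with $p=2$, yields
\begin{equation}\label{aux}
\widetilde D^{1/2}+[\Gamma\widetilde a]_2+\|G\|_{L^2(\rho)}\le C\sqrt\hbar .
\end{equation}

\textbf{Step 2. Estimating $D$.} The function $\mathcal R(y)+\nabla V(y)-\nabla V(X)$ is bounded both by $(\Gamma+L)|y-X|$ and by $C\jb z$. Therefore
\[
\|\mathcal R\psi\|\le La+(\Gamma+L)\widetilde a+C\jb z\|\psi-\widetilde\psi\| .
\]
Since $\|\psi-\widetilde\psi\|\le2$, H\"older's inequality and \eqref{duhamel} give
\[
\E\big(\jb z^2\|\psi-\widetilde\psi\|^2\big)\le C\big(\E\jb z^{12}\big)^{1/6}\big(\E\|\psi-\widetilde\psi\|^2\big)^{5/6}\le C\hbar .
\]
Together with \eqref{aux}, this shows that $[\|\mathcal R\psi\|]_2\le L[a]_2+C\sqrt\hbar$. Lemma \ref{lem:avg} and $\dot a\le b$ now give $D(t)\le C\hbar+C\int_0^tD$.

\textbf{Step 3. Conclusion.} By Gronwall's lemma and \eqref{aux}, $D+\widetilde D\le C\hbar$ on $[0,\tau']$, with $C$ independent of $\tau'$. For small $\hbar$ this is less than $\Theta/2$, so $\tau'=\tau$. The theorem follows from \eqref{equiv}.
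\end{proof}

\section{Monge-Kantorovich Estimates}\label{sec:MK}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Antisymmetry of $B$ and Gronwall's lemma give $|X|+|v|\le C\jb z$, whence $\lambda_t(z)^2\le C\jb z$. Let $(z,z')$ have law $\pi$ and let $\psi(t)=U_0(t)|z',\hbar\rangle$. By Proposition \ref{prop:traj}, \eqref{equiv} and \eqref{husimi},
\[
c_\hbar(\Phi_t(z),\psi(t))\le(1+K)^4\lambda_t(z)^2e^{2t\lambda_t(z)}\big(|z-z'|^2+d\hbar\big).
\]
Taking expectations and using \eqref{husimi} gives \eqref{lin1}. When $z'=z$, the same cost is also at most $C\jb z^2$, by \eqref{crude}. The smaller of the two bounds gives the inequality in \eqref{lin2}, and the limit follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coul}]
Let $\mu(t)$ solve \eqref{Vlasov} with initial data $\mu^{\ini}$. Theorem \ref{thm:pseudo} and \eqref{husimi} give $\MK2(\mu(t),\Hus[R(t)])\le C\sqrt\hbar$. We conclude by Proposition \ref{prop:stab} and the triangle inequality.
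\end{proof}

\section{Sharpness of the Moment Condition}\label{sec:opt}

A particle moving at speed $u$ along a line where $B$ changes sign can be unstable at the rate $\sqrt u$. Chong and You \cite{CY} point out this classical mechanism heuristically, as an obstruction to the propagation of regularity. We use it to bound the semi-classical error from below.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Choose $\alpha\in C_0^\infty(\R)$ with $|\alpha''|\le1$ and $\alpha(s)=-s^2/2$ for $|s|\le1$. Let $A=(\alpha(x_2),0)$ and $V=-\alpha(x_2)^2/2$. Then $K'=1$ and the Hamiltonian is $\frac12|\xi|^2+\xi_1\alpha(x_2)$, so both dynamics conserve $\xi_1$. Set
\[
z_n=(0,0,n^2,0),\qquad\hbar_n=n^{-2}e^{-2nt}.
\]
The trajectory starting from $z_n$ satisfies $X_2\equiv0$.

\textbf{Step 1. Spreading of one wave packet.} Let $\hbar=\hbar_n$ and $\psi_n=U_0(t)|z_n,\hbar\rangle$. By Fourier transform in $y_1$, the $y_2$-marginal of $|\psi_n|^2$ is the average of $|u_\eta(t)|^2$ over a Gaussian variable $\eta$ of mean $n^2$ and variance $\hbar/2$, where
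\[
i\hbar\partial_su_\eta=\big(-\tfrac{\hbar^2}2\partial_y^2+\eta\alpha(y)\big)u_\eta,\qquad u_\eta(0)=(\pi\hbar)^{-1/4}e^{-y^2/2\hbar}.
\]
Let $u^0_\eta$ solve the same problem with $-y^2/2$ in place of $\alpha$. Then $|u_\eta^0(s)|^2$ is a centered Gaussian of variance
\[
\tfrac\hbar2\big(\cosh^2(s\sqrt\eta)+\eta^{-1}\sinh^2(s\sqrt\eta)\big).
\]
This increases with $s$, and at $s=t$ it equals $(1+o(1))/(8n^2)$, uniformly for $|\eta-n^2|\le1$. For such $\eta$ and large $n$, Duhamel's formula gives
\[
\|u_\eta(t)-u^0_\eta(t)\|\le\frac{Cn^2}{\hbar}\sup_{s\le t}\|\mathbf 1_{|y|>1}y^2u_\eta^0(s)\|\le Cn^4e^{2nt-n^2}\longrightarrow0 .
\]
Consequently, under the Husimi measure of $\psi_n$, the variable $nx_2$ converges in law to a centered Gaussian of variance $\frac18$, and $\xi_1-n^2$ converges to $0$. There is thus $c_0>0$ such that, for large $n$, this measure gives mass at least $2c_0$ to
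\[
S_n=\{|\xi_1-n^2|\le1,\ |x_2|\ge2/n\}.
\]

\textbf{Step 2. Superposition.} By continuity in $z$, there are radii $0<r_n\le\frac12$ with the following property for large $n$. If $|z-z_n|\le r_n$, then $|X_2(t,z)|\le1/n$ and the Husimi measure of $U_0(t)|z,\hbar_n\rangle$ gives mass at least $c_0$ to $S_n$.

Let $f_n$ be a smooth probability density supported in the ball $|z-z_n|\le r_n$, and let $f^{\ini}=\sum_{n\ge1}m_nf_n$ with $m_n>0$ and $\sum m_n=1$. Since $\xi_1$ is conserved, $S_n$ is at distance at least $1/n$ from the support of $f(t)$. Hence
\[
\MK2(f(t),\Hus[R(t)])^2\ge c_0m_nn^{-2}\qquad\text{for }\hbar=\hbar_n\text{ and }n\text{ large}.
\]
The first statement follows by taking $m_n$ proportional to $n^{-2}e^{-cn}$, and the second by taking $m_n$ proportional to $e^{-\sqrt n}$.
\end{proof}

\section{On the Quantum/Classical Cauchy Problems}\label{sec:cauchy}

The methods of this section are standard. We give the proofs because $A$ is rough, $V$ is unbounded, and uniform constants are needed.

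\begin{proof}[Proof of Lemma \ref{lem:ehr}]
\textbf{Step 1. Existence and the second identity.} Approximate $A$ and $W$ by smooth $A_k,W_k$, compactly supported in $y$, with $|\nabla A_k|\le C$ and $|A_k|+|\nabla W_k|\le C\jb y$. We arrange that they converge locally uniformly and that their gradients converge almost everywhere. Approximate $\psi^{\ini}$ in $\Sigma$ by Schwartz functions.

The corresponding solutions $\psi_k$ are Schwartz functions, and they satisfy \eqref{ehr} by direct calculation from $[\Pi_l,\Pi_j]=-i\hbar B_{jl}$. So $\psi_k$ is bounded in $L^\infty(0,\tau;\Sigma)$ and $\partial_t\psi_k$ is bounded in $L^\infty(0,\tau;\Sigma^*)$. Since $\Sigma$ is compactly embedded in $\mathfrak H$, a subsequence converges in $C([0,\tau];\mathfrak H)$, and weakly in $\Sigma$ at each time, to a solution $\psi$. Each term in the second identity of \eqref{ehr} pairs a strongly convergent factor with a weakly convergent one, so this identity passes to the limit.

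\textbf{Step 2. The other identities.} Put $H_0=\frac12|\Pi|^2$. If $S$ is symmetric and bounded on both $\mathfrak H$ and $\Sigma$, every solution in $L^\infty(0,\tau;\Sigma)$ satisfies
\[
\frac d{dt}\langle\psi,S\psi\rangle=\frac2\hbar\Im\langle S\psi,(H_0+W)\psi\rangle .
\]
The choice $S=1$ gives uniqueness and, after solving backwards in time, unitarity. The choice $S=\theta$ gives the first identity for bounded Lipschitz $\theta$, and the general case follows by truncation.

Finally let $J_\varepsilon=(1+\varepsilon H_0)^{-1}$. The commutator $[y,J_\varepsilon]=-i\hbar\varepsilon J_\varepsilon\Pi J_\varepsilon$ has norm $O(\sqrt\varepsilon)$ on $\mathfrak H$. Thus $J_\varepsilon$ is uniformly bounded on $\Sigma$ and tends strongly to $1$ there. Take $S=H_0J_\varepsilon$ and $u=J_\varepsilon\psi$, so that $\psi=u+\varepsilon H_0u$. Then
\[
\frac d{dt}\langle\psi,H_0J_\varepsilon\psi\rangle=\frac2\hbar\Im\langle H_0u,Wu\rangle=-\Re\langle\Pi u,u\nabla W\rangle,
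\]
where the last equality is checked by truncating $W$. Letting $\varepsilon\to0$ gives the third identity. It follows that $N(\psi(t))$ is continuous, and with weak continuity this gives $\psi\in C([0,\tau];\Sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hartree}]
Write $R^{\ini}=\E\pr{\psi^{\ini}}$. Hardy's inequality gives
\[
\|g\star(\overline{\psi_1}\psi_2)\|_{W^{1,\infty}}\le C\|\psi_1\|_{H^1}\|\psi_2\|_{H^1}.
\]
By \eqref{crude} and Duhamel's formula, the map $\phi\mapsto g\star\E|U_\phi\psi^{\ini}|^2$ is then a contraction on a ball of $C([0,t_0];W^{1,\infty})$, with $t_0$ depending on $\hbar$ and $\E N(\psi^{\ini})$. This map depends on $\psi^{\ini}$ only through $R^{\ini}$.

Let $\mathcal N=\E N(\psi)$ and $I=\int\rho\,(g\star\rho)$. Computing $\dot I$ as in Lemma \ref{lem:avg} and using \eqref{ehr},
\[
\frac d{dt}(\mathcal N+I)=2\int(y-\nabla V)\cdot\E j\le C\mathcal N .
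\]
By HLS, interpolation and \eqref{LT},
\[
|I|\le C\|\rho\|_{6/5}^2\le C\|\rho\|_{5/3}^{5/6}\le C\big(\hbar^{-3}\|R^{\ini}\|\big)^{1/3}\mathcal N^{1/2}.
\]
Gronwall's lemma gives the stated bound on $\mathcal N$, and hence global existence.
\end{proof}

For Proposition \ref{prop:vp} we follow Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sc}. Global existence with a magnetic field and smooth data is proved in \cite{Kn,CY}.

\begin{proof}[Proof of Proposition \ref{prop:vp}]
\textbf{Step 0. Regularization.} Replace $g$ by $\kappa(|x|^2+n^{-2})^{-1/2}$ and $f^{\ini}$ by $f^{\ini}\mathbf 1_{|z|\le n}$. The interaction force is then bounded and Lipschitz and the support remains in a compact set, so the usual fixed point argument gives a solution on $[0,\tau]$. It suffices to prove the bounds uniformly in $n$. Indeed, the forces are then uniformly bounded and log-Lipschitz, and a subsequence of the flows converges locally uniformly. The densities converge weakly, the forces converge pointwise, and the limit is a solution.

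\textbf{Step 1. Preliminary bounds.} The energy argument of the previous proof applies, with the inequality $\int\rho_f^{5/3}\le C\int|v|^2f$ in place of \eqref{LT}. It gives $\int|v|^2f+\|\rho_f\|_{5/3}\le C$. For $0\le\varrho\le\rho_f$ it follows that
\begin{equation}\label{49}
\big\||x|^{-2}\star\varrho\big\|_\infty\le C\inf_{r>0}\big(r\|\varrho\|_\infty+r^{-4/5}\big)\le C\|\varrho\|_\infty^{4/9}.
\end{equation}
Let $Q=1+\sup_z\int_0^\tau|F(s,X(s,z))|ds<\infty$. Since $B$ is antisymmetric, $|X|+|v|\le C(\jb z+Q)$.

Call a trajectory \emph{outer} if $|z|\ge Q$, and \emph{inner} otherwise. On outer trajectories $f\le C\jb z^{-4}\le C\jb v^{-4}$, so they contribute at most $C$ to $\rho_f$ and to $|F|$. On inner trajectories $|X|+|v|\le CQ$. Hence $\rho_f\le CQ^3$ and $|F|\le CQ^{4/3}$, and it remains to bound $Q$.

\textbf{Step 2. The force along a trajectory.} Fix any trajectory $\widehat X$. For an inner trajectory, $Y=X-\widehat X$ satisfies
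\[
|\dot v|\le CQ^{4/3},\qquad|\ddot Y|\le C\big(Q^{4/3}+|Y|+|\dot Y|\big).
\]
Let $P=Q^{2/3}$, and let $J\subset[0,\tau]$ be a closed interval of length at most $\Delta=c/P$, with $c$ a small constant. We estimate
\[
\int_J|F(s,\widehat X(s))|\,ds\le C\int\!\!\int_J|Y(s,z)|^{-2}ds\,f^{\ini}(z)\,dz .
\]
Outer trajectories, and those with $\min_J|Y|\ge1$, contribute at most $C\Delta$. For each remaining trajectory let $s_0$ be the first time at which $|Y|$ attains its minimum on $J$. If $c$ is small, then for $s\in J$
\[
|v(s)-v(s_0)|\le\tfrac14P,\qquad|\dot Y(s)-\dot Y(s_0)|\le\tfrac14\big(P+|\dot Y(s_0)|\big).
\]

Suppose first that $\min(|v(s_0)|,|\dot Y(s_0)|)\le P$. At each time of $J$, the velocities of these trajectories lie in two balls of radius $2P$. Their spatial density is at most $CP^3$, so by \eqref{49} they contribute at most $C\Delta P^{4/3}=C\Delta Q^{8/9}$.

The other trajectories have $|v|\ge P/2$ on $J$, so their total mass is at most $CP^{-2}$. They also satisfy
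\[
2|Y(s)|\ge|Y(s)-Y(s_0)|\ge\tfrac12P|s-s_0|,
\]
whence $\int_J\mathbf 1_{|Y|>r}|Y|^{-2}ds\le C/(rP)$ for any $r>0$. On the region $|Y|\le r$ we use $\rho_f\le CQ^3$. With $r=Q^{-13/6}$, these trajectories contribute at most
\[
C\big(\Delta rQ^3+r^{-1}P^{-3}\big)\le C\Delta Q^{5/6}.
\]
Covering $[0,\tau]$ by at most $1+\tau/\Delta$ such intervals gives $Q\le1+CQ^{8/9}$, and therefore $Q\le C$.
\end{proof}

\end{document}
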